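\documentclass[11pt]{amsart}
\usepackage{geometry,amsthm,amsmath,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\one{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Parity and the geometry of real Grassmannian frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Grassmannian frames, that is, all optimal packings of lines, for infinitely many parameters in the Gerzon range at which the Welch bound is not attained. If a real equiangular tight frame has at least six times as many vectors as dimensions, then removing any one vector leaves a Grassmannian frame, and every Grassmannian frame of that size arises from an equiangular tight frame in this way. For example, the smallest coherence of $q^3$ unit vectors in $\R^{q^2-q+1}$ is $1/q$ for every odd prime power $q\ge5$. The proof rounds the Gram matrix of an arbitrary competitor to a matrix of signs and combines a congruence modulo $4$ with the first frame potential. Rounding also gives explicit improvements of the Welch bound for $N$ vectors in $\R^K$: for every odd $N\ge 6K$ with $K\ge 9$, and for every $N$ above a constant multiple of $K\ln K$, unless the reciprocal of the bound is an odd integer. Finally, we obtain a gap for equal-norm Parseval frames of odd size, and we exhibit arbitrarily long runs of consecutive sizes for which no Grassmannian frame is tight.
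\end{abstract}

\maketitle

\section{Introduction}

The coherence of a family of unit vectors is the largest magnitude of an inner product between two of its members. Its minimizers are called Grassmannian frames \cite{SH03}. They describe optimal packings of lines \cite{CHS96} and are closely related to the design of codes for erasures \cite{HP04}. For $N$ vectors in $\R^K$, the coherence is at least the Welch bound \cite{Wel74}
$$
  w(N,K)=\sqrt{\frac{N-K}{K(N-1)}}\, ,
$$
and it equals this bound exactly for equiangular tight frames. Over the reals, such frames are rare, because their parameters obey strong integrality conditions \cite{STDH07}. Bodmann and Haas \cite{BH15} asked what structure optimal frames have when an equiangular tight frame is not available. They approached this question through families of frame potentials and proposed equidistributed Parseval frames as a more general class of optimizers.

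Apart from trivial cases, real equiangular tight frames can only occur in the Gerzon range
$$
  K+\sqrt{2K+\tfrac14}+\tfrac12\le N\le \tfrac12K(K+1)\, .
$$
On either side of this range there are better bounds that are sharp infinitely often: the bound of Bukh and Cox \cite{BC20} below it, and the orthoplex bound \cite{CHS96} above it. Much less is known inside. Fickus, Jasper and Mixon \cite{FJM18} pointed out that no quantitative improvement of the Welch bound was known for any pair of parameters in the range. They also gave certificates of local optimality for two infinite families of packings. One classical case is solved: five lines in $\R^3$ are packed optimally by omitting one of the six diagonals of an icosahedron \cite{FT65,BK06}. For complex frames, it was conjectured in \cite{JKM19} that omitting a vector from an equiangular tight frame of nine vectors in $\mathbb C^3$ is optimal as well. The recent paper \cite{FJM26} excludes complex equiangular tight frames with $K^2-K+1<N<K^2$, but does not identify the optimal packings.

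The main result of this paper is that the icosahedral example is part of a general phenomenon. Suppose that a real equiangular tight frame with $N+1\ge 6K$ vectors exists in $\R^K$. We show that any $N$ unit vectors in $\R^K$ have coherence at least $w(N+1,K)$, and that equality holds only if they can be completed to an equiangular tight frame. No symmetry, tightness or equiangularity is assumed of the competing vectors. We know of no earlier infinite family of provably optimal real packings in the Gerzon range other than the equiangular tight frames themselves. For these parameters, the question of Bodmann and Haas has a complete answer: every Grassmannian frame is equiangular, and none is tight.

The method is arithmetic. A matrix of signs of odd order can be normalized so that the off-diagonal entries of its square are constant modulo $4$. This is Seidel's observation that a switching class of odd order contains an Euler graph \cite{Sei74,MS75}. Congruences of this kind underlie the determinant bounds of Barba and Ehlich \cite{Ehl64}, and they have been used to study equiangular lines \cite{GKMS16}. In those settings the matrix consists of signs to begin with. Here the Gram matrix is arbitrary, and the point is that the congruence survives rounding: the first frame potential controls the rounding error well enough to give a sharp inequality.

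The paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology and lists the equiangular tight frames that supply our examples. Section~\ref{sec:round} develops the rounding argument, and Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:general} we drop all integrality assumptions on the parameters and improve the Welch bound on most of the Gerzon range. Section~\ref{sec:parseval} treats equal-norm Parseval frames, the setting of \cite{BH15}, and ends with the cases that our method leaves open. In particular, the exact result covers the removal of one vector only.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frames and their coherence}

Throughout, $N>K\ge2$ are integers. We write $I$ for an identity matrix, $\one$ for the vector of $N$ ones, and $J=\one\one^*$. The norm $\|\cdot\|$ of a matrix is the Hilbert--Schmidt norm.

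\begin{defn}
Let $\F=\{f_j\}_{j=1}^N$ be a family of unit vectors in $\R^K$. Its \emph{analysis operator} $V:\R^K\to\R^N$ is given by $(Vx)_j=\langle x,f_j\rangle$, its \emph{Gram matrix} is $G=VV^*$, and its \emph{frame operator} is $V^*V$. We call $\F$ \emph{tight} if $V^*V=\frac NK I$, and \emph{equiangular} if $|G_{j,l}|$ has the same value for all $j\ne l$. The \emph{coherence} of $\F$ is
$$
  \mu(\F)=\max_{j\ne l}|G_{j,l}|\, .
$$
The minimum of $\mu$ over all such families is denoted by $\mu_{N,K}$, and a family attaining it is a \emph{Grassmannian frame}.
\end{defn}

Multiplication by $\sqrt{K/N}$ turns a tight family of unit vectors into an equal-norm Parseval frame. Up to this scaling, the Grassmannian equal-norm Parseval frames of \cite{BH15} are therefore the minimizers of $\mu$ among tight families.

We use the Welch bound $w(\nu,K)$ for all real $\nu>K$. It is a continuous and strictly increasing function of $\nu$. Its origin is the inequality $\tr G^2\ge N^2/K$ for the first frame potential \cite{BF03}, which we record in the following form.

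\begin{prop}[Welch \cite{Wel74}, see also \cite{SH03}]\label{prop:welch}
For any $N$ unit vectors in $\R^K$,
$$
  \sum_{j\ne l}G_{j,l}^2\ge N(N-1)\,w(N,K)^2\, .
$$
In particular, $\mu(\F)\ge w(N,K)$, with equality if and only if $\F$ is equiangular and tight.
\end{prop}

\subsection{Real equiangular tight frames}

\begin{defn}
A pair of integers $(M,K)$ with $M>2K\ge4$ is \emph{admissible} if
$$
  a=\frac1{w(M,K)} \qquad\text{and}\qquad b=\frac{M-1}{a}
$$
are odd integers.
\end{defn}

\begin{thm}[Sustik, Tropp, Dhillon and Heath \cite{STDH07}]\label{thm:stdh}
If $M>2K\ge4$ and there is an equiangular tight frame of $M$ vectors in $\R^K$, then $(M,K)$ is admissible.
\end{thm}

For an admissible pair, $M-1=ab$ is odd, so there is no equiangular tight frame of $M-1>2K$ vectors in $\R^K$. The following examples all satisfy $M\ge6K$. Many more are listed in \cite{FM15}.

\begin{ex}\label{ex:taylor} Unitary two-graphs.
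For each odd prime power $q\ge5$, a construction of Taylor \cite{Tay77} gives an equiangular tight frame with $M=q^3+1$, $K=q^2-q+1$ and coherence $1/q$. Here $M/K=q+1$.
\end{ex}

\begin{ex}\label{ex:steiner} Steiner frames.
A Steiner system with $v$ points, blocks of size $k$ and $\rho=(v-1)/(k-1)$ blocks through each point, together with a Hadamard matrix of order $\rho+1$, gives a real equiangular tight frame with $M=v(\rho+1)$, $K=v\rho/k$ and coherence $1/\rho$ \cite{GS70,FMT12}. Here $M/K>k$. Fix an odd $k\ge7$, and let $\rho=2^m-1$ be divisible by $k$. By Wilson's theorem \cite{Wil75}, the required Steiner system exists for all sufficiently large such $m$.
\end{ex}

\begin{ex}\label{ex:sporadic} Sporadic frames.
There are equiangular tight frames of $176$ vectors in $\R^{22}$ and of $276$ vectors in $\R^{23}$, both with coherence $1/5$ \cite{LS73}.
\end{ex}

\section{Signature matrices and the first frame potential}\label{sec:round}

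\subsection{Rounding the Gram matrix}

An equiangular family is encoded by the signs of its inner products. We attach the same data to any family and keep track of the error.

\begin{defn}\label{def:round}
Let $\F$ be a family of $N$ unit vectors with Gram matrix $G$, and let $a>0$ satisfy $\mu(\F)\le1/a$. A \emph{signature matrix} for $\F$ is a symmetric matrix $Q$ with zero diagonal such that $Q_{j,l}\in\{1,-1\}$ and $Q_{j,l}G_{j,l}\ge0$ for $j\ne l$. Given $Q$, we set
$$
  B=a(G-I),\qquad D=Q-B,\qquad \delta_j=\sum_{l=1}^N|D_{j,l}|,\qquad
  \epsilon=\sum_{j\ne l}\Bigl(\frac1{a^2}-G_{j,l}^2\Bigr)\, .
$$
\end{defn}

The matrices $B$ and $D$ have zero diagonal, their entries lie in $[-1,1]$, and $B_{j,l}D_{j,l}\ge0$. The number $\epsilon$ is nonnegative, and it vanishes exactly when all off-diagonal entries of $G$ have magnitude $1/a$.

\begin{lemma}\label{lem:round}
With this notation, the following statements hold.
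\begin{enumerate}
\item For $j\ne l$, we have $|D_{j,l}|\le 2|D_{j,l}|-D_{j,l}^2=1-B_{j,l}^2$. Consequently,
$$
  \sum_{j=1}^N\delta_j\le\sum_{j\neq l}(1-B_{j,l}^2)=a^2\epsilon\, .
$$
\item For each real $c$,
$$
  cQ-Q^2=cB-B^2+cD-(QD+DB)\, ,
$$
and $|(QD+DB)_{j,l}|\le\delta_j+\delta_l$ for all $j$ and $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from $|D_{j,l}|=1-|B_{j,l}|\in[0,1]$. For the second, we write $Q^2-B^2=Q(Q-B)+(Q-B)B$ and use that the entries of $Q$ and $B$ have magnitude at most $1$.
\end{proof}

\subsection{A congruence for an odd number of vectors}

Replacing some of the vectors by their negatives changes neither the coherence nor the frame operator. When $N$ is odd, there is a preferred choice of signs. The first part of the next lemma is due to Seidel \cite{Sei74}; we include the short proof.

\begin{lemma}\label{lem:parity}
Let $N$ be odd. After a suitable change of the signs of the vectors, $\F$ has a signature matrix $Q$ such that
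\begin{equation}\label{eq:parity}
  (Q^2)_{j,l}\equiv N-2 \pmod 4 \qquad\text{for all } j\ne l\, .
\end{equation}
For this $Q$ and each real $c$, there is $\tau\in[-1,1]$ with
\begin{equation}\label{eq:tau}
  |(cQ-Q^2)_{j,l}|\ge 1+\tau Q_{j,l}\qquad\text{for all } j\ne l\, .
\end{equation}
\end{lemma}

\begin{proof}
Start with any signature matrix $Q'$, and let $z_j=\prod_{m\ne j}Q'_{j,m}$. Replace $f_j$ by $z_jf_j$ and set $Q_{j,l}=z_jz_lQ'_{j,l}$. Since $N-1$ is even,
$$
  \prod_{m\ne j}Q_{j,m}=z_j^{N-1}\Bigl(\prod_{m\ne j}z_m\Bigr)z_j=\prod_{m=1}^Nz_m\, ,
$$
which does not depend on $j$. For $j\ne l$, the product of the $N-2$ signs $Q_{j,m}Q_{m,l}$ with $m\notin\{j,l\}$ is therefore $1$. An even number of them are negative, and their sum $(Q^2)_{j,l}$ satisfies \eqref{eq:parity}.

Modulo $4$, the entry $(cQ-Q^2)_{j,l}$ now equals $c-(N-2)$ if $Q_{j,l}=1$, and $-c-(N-2)$ if $Q_{j,l}=-1$. These two numbers add up to $2$ modulo $4$, so their distances from $4\Z$ add up to $2$. Writing the distances as $1+\tau$ and $1-\tau$ gives \eqref{eq:tau}.
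\end{proof}

\subsection{Comparison with the Welch bound for more vectors}\label{sec:setting}

We now suppose that $N$ vectors have a coherence no larger than the Welch bound for $N+t$ vectors, where $t\ge0$ is real. Thus we let
$$
  r=\frac{N+t}{K}-1,\qquad a=\frac{1}{w(N+t,K)},\qquad b=ra\, ,
$$
and assume that $\mu(\F)\le 1/a$. Since $a^2=K(N+t-1)/(N+t-K)$, we have
\begin{equation}\label{eq:ab}
  ab=ra^2=N+t-1\qquad\text{and}\qquad K<a^2\le \frac{r+1}{r}K\, .
\end{equation}

\begin{defn}
In this setting, the \emph{defect operator} of $\F$ is $H=(r+1)I-V^*V$, with eigenvalues $h_1\ge\dots\ge h_K$. We also define the $N\times N$ matrices
$$
  C=a^2VHV^*\qquad\text{and}\qquad Z=abI+(b-a)Q-Q^2\, ,
$$
and the function $\varphi(h)=h\bigl(1+\frac{1-h}{r}\bigr)$.
\end{defn}

If $\F$ is obtained by removing $t$ vectors from an equiangular tight frame, then $H$ is the frame operator of the removed vectors and $C=Z$. In general, $C$ is controlled by the spectrum of $H$, while $Z$ is controlled by arithmetic.

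\begin{prop}\label{prop:defect}
The defect operator satisfies
\begin{equation}\label{eq:traces}
  \tr H=t\qquad\text{and}\qquad \tr H^2=t\Bigl(1-\frac{1-t}{a^2}\Bigr)-\epsilon\, .
\end{equation}
The eigenvalues of $C$ are $ab\,\varphi(h_1),\dots,ab\,\varphi(h_K)$, together with $N-K$ zeros. Moreover, $Z_{j,j}=t$ for all $j$, and
\begin{equation}\label{eq:ZC}
  Z=C+(b-a)D-(QD+DB)\, .
\end{equation}
\end{prop}

\begin{proof}
We have $\tr H=(r+1)K-N=t$. By \eqref{eq:ab}, the first frame potential of $\F$ is
$$
  \tr G^2=N+\frac{N(N-1)}{a^2}-\epsilon=N(r+1)-\frac{Nt}{a^2}-\epsilon\, .
$$
Hence
$$
  \tr H^2=(r+1)^2K-2(r+1)N+\tr G^2=t\Bigl(r+1-\frac N{a^2}\Bigr)-\epsilon\, ,
$$
and $N/a^2=r+(1-t)/a^2$ gives \eqref{eq:traces}. Up to $N-K$ additional zeros, $C$ has the same eigenvalues as $a^2HV^*V=a^2H((r+1)I-H)=ab\,\varphi(H)$. Next, $Z_{j,j}=ab-(N-1)=t$. Finally,
$$
  C=a^2G\bigl((r+1)I-G\bigr)=(B+aI)(bI-B)=abI+(b-a)B-B^2\, ,
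$$
so \eqref{eq:ZC} follows from Lemma~\ref{lem:round}.
\end{proof}

The next lemma transfers entrywise lower bounds from $Z$ to $C$. The loss is linear in $\epsilon$, which is what allows us to absorb it with \eqref{eq:traces}.

\begin{lemma}\label{lem:transfer}
Assume that $t\le1$, $a\ge3$ and $r\ge5$. Let $\gamma\in\R$, and let $\sigma_{j,l}\in[0,2]$ be numbers with $|Z_{j,l}+\gamma|\ge\sigma_{j,l}$ for all $j$ and $l$. Then
$$
  \|C+\gamma J\|^2\ge\sum_{j,l=1}^N\sigma_{j,l}^2-N^2\Bigl(1+\frac1r\Bigr)^2\epsilon\, .
$$
\end{lemma}

\begin{proof}
Let $\psi(x)=4x-x^2$ for $0\le x\le2$ and $\psi(x)=4$ for $x\ge2$. This function is nondecreasing and concave with $\psi(0)=0$, so it is subadditive. For $\sigma\in[0,2]$ and $x\ge0$, we have
$$
  \max\{\sigma-x,0\}^2\ge\sigma^2-\psi(x)\, .
$$
For $x\le\sigma$ this follows by expanding the square, and for $x\ge\sigma$ it follows from $\psi(x)\ge\psi(\sigma)\ge\sigma^2$. Therefore
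$$
  (C_{j,l}+\gamma)^2\ge\sigma_{j,l}^2-\psi(|Z_{j,l}-C_{j,l}|)\, .
$$
By \eqref{eq:ZC}, Lemma~\ref{lem:round} and subadditivity,
$$
  \psi(|Z_{j,l}-C_{j,l}|)\le4(b-a)|D_{j,l}|+\sum_{m=1}^N\psi(|D_{j,m}|)+\sum_{m=1}^N\psi(|D_{l,m}|)\, .
$$
On $[0,1]$ we have $\psi(x)\le3(2x-x^2)$. Summing over $j$ and $l$ and using Lemma~\ref{lem:round} again gives
$$
  \sum_{j,l=1}^N\psi(|Z_{j,l}-C_{j,l}|)\le\bigl(4(b-a)+6N\bigr)a^2\epsilon\, .
$$
Since $t\le1$, \eqref{eq:ab} shows that $a^2\le N/r$ and that $b-a=(r-1)a\le(r-1)N/(3r)$. The right-hand side is thus at most
$$
  \frac{N^2}{r^2}\Bigl(\frac43(r-1)+6r\Bigr)\epsilon\, .
$$
It remains to note that $\frac43(r-1)+6r\le(r+1)^2$. This is equivalent to $3r^2-16r+7\ge0$, which holds for $r\ge5$.
\end{proof}

\section{Grassmannian frames obtained by removing a vector}\label{sec:main}

We are ready for the main result. Its hypothesis concerns only the parameters; the existence of an equiangular tight frame is part of the conclusion.

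\begin{thm}\label{thm:main}
Let $(N+1,K)$ be admissible, with $N+1\ge6K$. If $\F$ is a family of $N$ unit vectors in $\R^K$ with $\mu(\F)\le w(N+1,K)$, then there is a unit vector $f_0$ such that $\F\cup\{f_0\}$ is an equiangular tight frame.
\end{thm}

\begin{proof}
We use the setting of Section~\ref{sec:setting} with $t=1$. Then $r\ge5$, the numbers $a$ and $b$ are odd integers, and $N=ab$ is odd. Since $a^2>K$, we have $a\ge3$. Changing the signs of the vectors does not affect the claim, so we may assume that $Q$ satisfies \eqref{eq:parity}.

As a first step, we determine $Z$ modulo $4$. Because $b-a$ is even, $(b-a)Q_{j,l}\equiv b-a\pmod4$ for $j\ne l$, and so
$$
  Z_{j,l}\equiv(b-a)-(ab-2)=(b+1)(1-a)+1\equiv1\pmod4\, .
$$
The diagonal entries of $Z$ are $1$. Hence $|Z_{j,l}+1|\ge2$ for all $j$ and $l$, and Lemma~\ref{lem:transfer} with $\gamma=1$ gives
\begin{equation}\label{eq:lower}
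  \|C\|^2+2\langle C\one,\one\rangle+N^2\Bigl(1+\frac1r\Bigr)^2\epsilon\ge3N^2\, .
\end{equation}

Next, we bound the left-hand side from above. Write $h=h_1$. By \eqref{eq:traces},
$$
  \sum_{i=1}^Kh_i=1\qquad\text{and}\qquad\sum_{i=1}^Kh_i^2+\epsilon=1\, ,
$$
so $0<h\le1$. With $s=\sqrt{1-h^2}$, we have
\begin{equation}\label{eq:rest}
  \sum_{i=2}^Kh_i^2+\epsilon=s^2\, .
\end{equation}
For $i\ge2$ this implies $|h_i|\le s$, and thus $|\varphi(h_i)|\le(1+\frac{1+s}{r})|h_i|$. The function $\varphi$ is increasing on $[-1,1]$, so by Proposition~\ref{prop:defect} the largest eigenvalue of $C$ is $N\varphi(h)$. It follows that $\langle C\one,\one\rangle\le N^2\varphi(h)$ and
$$
  \|C\|^2\le N^2\varphi(h)^2+N^2\Bigl(1+\frac{1+s}r\Bigr)^2\sum_{i=2}^Kh_i^2\, .
$$
Inserting these estimates in \eqref{eq:lower} and using \eqref{eq:rest}, we obtain
\begin{equation}\label{eq:scalar}
  (1-\varphi(h))(3+\varphi(h))=3-2\varphi(h)-\varphi(h)^2\le\Bigl(1+\frac{1+s}r\Bigr)^2(1-h^2)\, .
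\end{equation}

We claim that $h=1$. Suppose that $h<1$. We have $1-\varphi(h)=(1-h)(1-h/r)$ and $\varphi(h)\ge h$. Dividing \eqref{eq:scalar} by $1-h$ and using $r\ge5$ gives
$$
  \Bigl(1-\frac h5\Bigr)(3+h)\le\Bigl(\frac{6+s}{5}\Bigr)^2(1+h)\, ,
$$
that is,
$$
  75+10h-5h^2\le(37-h^2+12s)(1+h)\, .
$$
By the Cauchy--Schwarz inequality, $3s+4h\le5$, so the right-hand side is at most $(57-16h-h^2)(1+h)$. Collecting terms leaves
$$
  (1-h)(18-13h-h^2)\le0\, ,
$$
which is false for $0<h<1$. This proves the claim.

Now \eqref{eq:rest} shows that $\epsilon=0$ and $h_2=\dots=h_K=0$. Thus $|G_{j,l}|=1/a$ for all $j\ne l$, and $H=f_0f_0^*$ for a unit vector $f_0$. The frame operator of $\F\cup\{f_0\}$ is $V^*V+H=(r+1)I$, so this family is tight. Finally, for each $j$,
$$
  \langle f_0,f_j\rangle^2=\langle Hf_j,f_j\rangle=r+1-\sum_{l=1}^NG_{j,l}^2=r-\frac{N-1}{a^2}=\frac1{a^2}\, ,
$$
so it is equiangular.
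\end{proof}

\begin{cor}\label{cor:main}
Let $(N+1,K)$ be admissible, with $N+1\ge6K$. Then $\mu_{N,K}\ge w(N+1,K)$, and equality holds if and only if there is an equiangular tight frame of $N+1$ vectors in $\R^K$.

In particular, suppose that an equiangular tight frame of $N+1\ge6K$ vectors in $\R^K$ exists. Then the Grassmannian frames of $N$ vectors in $\R^K$ are exactly the families obtained by removing one vector from such a frame. All of them are equiangular, and none is tight.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, a family with coherence at most $w(N+1,K)$ is part of an equiangular tight frame of $N+1$ vectors, so its coherence equals $w(N+1,K)$. Conversely, any $N$ vectors of such a frame have this coherence. Their frame operator is $\frac{N+1}{K}I-f_0f_0^*$, which is not a multiple of the identity. For the second paragraph, admissibility follows from Theorem~\ref{thm:stdh}.
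\end{proof}

\begin{ex}
Example~\ref{ex:taylor} gives
$$
  \mu_{q^3,\,q^2-q+1}=\frac1q\qquad\text{for every odd prime power } q\ge5\, .
$$
The first cases are $\mu_{125,21}=1/5$ and $\mu_{343,43}=1/7$. Example~\ref{ex:sporadic} gives $\mu_{175,22}=\mu_{275,23}=1/5$. For each odd $k\ge7$, Example~\ref{ex:steiner} gives an infinite family of Grassmannian frames for which $N/K$ tends to $k$.
\end{ex}

Bodmann and Haas obtain Grassmannian frames as limits of minimizers of exponential frame potentials. Their argument, applied to unit vectors, now has an explicit limit.

\begin{cor}
Suppose that an equiangular tight frame of $N+1\ge6K$ vectors in $\R^K$ exists. For $\eta>0$, let $\F_\eta$ minimize $\Phi^\eta(\F)=\sum_{j\ne l}e^{\eta G_{j,l}^2}$ among all families of $N$ unit vectors in $\R^K$. Then every accumulation point of $\F_\eta$ as $\eta\to\infty$ is an equiangular tight frame with one vector removed.
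\end{cor}

\begin{proof}
We have $e^{\eta\mu(\F)^2}\le\Phi^\eta(\F)\le N^2e^{\eta\mu(\F)^2}$ for every $\F$. Comparing $\F_\eta$ with a Grassmannian frame gives $\mu(\F_\eta)^2\le\mu_{N,K}^2+2\eta^{-1}\ln N$. Each accumulation point is therefore Grassmannian, and Corollary~\ref{cor:main} applies.
\end{proof}

\section{Improvements of the Welch bound for general parameters}\label{sec:general}

\subsection{An odd number of vectors}

Without admissibility, the residues of the entries of $Z$ depend on the parameters. Still, these entries cannot all be small, and this recovers most of the step from $N$ to $N+1$.

\begin{thm}\label{thm:odd}
Let $K\ge9$, and let $N\ge6K$ be odd. Then
$$
  \mu_{N,K}\ge w(N+t_0,K),\qquad\text{where}\quad t_0=\Bigl(1-\frac2K\Bigr)\Bigl(\frac{N-K}{N+K}\Bigr)^2\, .
$$
\end{thm}

\begin{proof}
Let $\F$ be a Grassmannian frame. Since $t_0<1$, we may assume that $\mu(\F)<w(N+1,K)$. By Proposition~\ref{prop:welch}, $\mu(\F)=w(N+t,K)$ for some $t\in[0,1)$, and we have to show that $t\ge t_0$. In the setting of Section~\ref{sec:setting}, we have $r\ge5$ and $a^2>K\ge9$. By \eqref{eq:traces}, $\tr H^2+\epsilon\le t<1$. Hence $|h_i|\le1$ for all $i$, and since $ab\le N$,
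\begin{equation}\label{eq:Cupper}
  \|C\|^2\le N^2\Bigl(1+\frac2r\Bigr)^2(t-\epsilon)\, .
\end{equation}

Choose $Q$ as in Lemma~\ref{lem:parity}, and let $m$ be the mean of its off-diagonal entries. We apply \eqref{eq:tau} with $c=b-a$, and then Lemma~\ref{lem:transfer} with $\gamma=0$, $\sigma_{j,j}=0$ and $\sigma_{j,l}=1+\tau Q_{j,l}$ for $j\ne l$. This gives
$$
  \|C\|^2+N^2\Bigl(1+\frac1r\Bigr)^2\epsilon\ge N(N-1)(1+2\tau m+\tau^2)\ge N(N-1)(1-m^2)\, .
$$
Together with \eqref{eq:Cupper}, we obtain
\begin{equation}\label{eq:tlower}
  \Bigl(1+\frac2r\Bigr)^2t\ge\Bigl(1-\frac1N\Bigr)(1-m^2)\, .
\end{equation}

It remains to estimate $m$. The eigenvalues of $B$ are $-a$ and the numbers $b-ah_i$, so they have magnitude at most $a+b$. Moreover, $\sum_j\delta_j\le a^2\epsilon\le a^2$. From $Q=B+D$ it follows that
$$
  (N-1)\,a|m|\le a(a+b)+\frac{a^3}{N}\le\frac65N+\frac a5\le\frac{61}{50}N\, .
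$$
Here we used $ab\le N$, $a^2\le N/5$ and $N\ge54$. Thus $a|m|\le5/4$ and $m^2\le25/(16K)$. The right-hand side of \eqref{eq:tlower} is therefore at least $1-\frac1{6K}-\frac{25}{16K}\ge1-\frac2K$. Since $r/(r+2)\ge(N-K)/(N+K)$, we conclude that $t\ge t_0$.
\end{proof}

When $K$ and $N/K$ both grow, $t_0$ tends to $1$. By Corollary~\ref{cor:main}, it cannot be replaced by any number larger than $1$.

\subsection{A stable version of Neumann's theorem}

A theorem of Neumann \cite[Theorem 3.4]{LS73} states that the coherence of more than $2K$ equiangular lines in $\R^K$ is the reciprocal of an odd integer. For somewhat larger $N$, this statement is stable under rounding, whatever the parity of $N$. We use the standard fact that the nonzero eigenvalues of a symmetric integer matrix multiply to a nonzero integer, because their product is, up to sign, a coefficient of the characteristic polynomial.

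\begin{thm}\label{thm:neumann}
Assume that $N\ge2(K+1)(1+2\ln(2N))$, and let $\theta$ be the distance from $1/w(N,K)$ to the nearest odd integer. Then
$$
  \mu_{N,K}^2\ge\Bigl(1+\frac{\theta}{3N}\Bigr)w(N,K)^2\, .
$$
\end{thm}

\begin{proof}
Let $\F$ be a Grassmannian frame, and use Definition~\ref{def:round} with $a=1/\mu(\F)$. Put $w=w(N,K)$ and $\kappa=1-a^2w^2\in[0,1)$. We have $1\le a\le1/w\le\sqrt{2K}\le N$. By Lemma~\ref{lem:round} and Proposition~\ref{prop:welch},
\begin{equation}\label{eq:Dupper}
  \sum_{j=1}^N\delta_j\le N^2\kappa\, .
\end{equation}
Let $m$ be an odd integer nearest to $a$, and let $s=|a-m|\le1$. We claim that $s\le2N\kappa$. To prove this, we may assume that $s>0$.

The matrix $P=\frac12(Q+mI-J)$ is symmetric with integer entries. Its absolute row sums are at most $2N$, and hence so are the magnitudes of its eigenvalues. Moreover,
$$
  2P+(a-m)I=(aG-J)+D\, ,
$$
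where $aG-J$ has rank at most $K+1$. By Weyl's inequality for singular values, the $(i+K+1)$-st largest singular value of the left-hand side is at most the $i$-th largest singular value of $D$. The singular values of $D$ add up to at most $\sum_{j,l}|D_{j,l}|$. We can therefore label the eigenvalues $p_1,\dots,p_N$ of $P$ so that
\begin{equation}\label{eq:weyl}
  \sum_{i>K+1}|2p_i+a-m|\le\sum_{j=1}^N\delta_j\, .
\end{equation}
If $p_i=0$, then the corresponding term equals $s$. If $p_i\ne0$, then $x\ge1+\ln x$ and $s\le1$ give
$$
  |2p_i+a-m|\ge2|p_i|-s\ge2s\Bigl(1+\ln\frac{|p_i|}{s}\Bigr)-s\ge s+2s\ln|p_i|\, .
$$
The product of all nonzero $|p_i|$ is at least $1$, so the sum of $\ln|p_i|$ over the nonzero eigenvalues with $i>K+1$ is at least $-(K+1)\ln(2N)$. Thus, the left-hand side of \eqref{eq:weyl} is at least
$$
  s\bigl(N-(K+1)(1+2\ln(2N))\bigr)\ge\frac{sN}2\, .
$$
Together with \eqref{eq:Dupper}, this proves the claim.

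Finally, $0\le1/w-a=(1-aw)/w\le N\kappa$, so $\theta\le s+N\kappa\le3N\kappa$. The theorem follows from $\mu(\F)^2=w^2/(1-\kappa)\ge(1+\kappa)w^2$.
\end{proof}

\section{Equal-norm Parseval frames}\label{sec:parseval}

For tight families, all rows of the Gram matrix have the same norm, so the rounding error is bounded uniformly over the rows. This leads to stronger conclusions. We state them for unit vectors; rescaling gives the corresponding statements for equal-norm Parseval frames.

\subsection{A gap at every redundancy}

\begin{thm}\label{thm:parsevalodd}
Let $N$ be odd and $2\le K\le N-2$. Every tight family $\F$ of $N$ unit vectors in $\R^K$ satisfies
$$
  \mu(\F)^2\ge\Bigl(1+\frac1{11N}\Bigr)w(N,K)^2\, .
$$
\end{thm}

\begin{proof}
We use Definition~\ref{def:round} with $a=1/\mu(\F)$, and choose $Q$ as in Lemma~\ref{lem:parity}. By tightness, the eigenvalues of $B$ are $-a$ and $b'=a(N-K)/K$. Hence $B^2=cB+ab'I$ with $c=b'-a$. For every $j$,
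$$
  \delta_j\le\sum_{l\ne j}(1-B_{j,l}^2)=N-1-ab'=(N-1)\Bigl(1-\frac{w(N,K)^2}{\mu(\F)^2}\Bigr)=:\delta\, .
$$
It suffices to show that $\delta\ge1/11$, and we may assume that $\delta\le1$. Then
$$
  \min\{a,b'\}^2=ab'\,\frac{\min\{K,N-K\}}{\max\{K,N-K\}}\ge(N-2)\frac2{N-2}=2\, ,
$$
so $|c|\le\max\{a,b'\}\le(N-1)/\sqrt2$.

The matrix $cB-B^2$ is diagonal. Summing \eqref{eq:tau} over $j\ne l$ and applying Lemma~\ref{lem:round} gives
$$
  N(N-1)-|\langle Q\one,\one\rangle|\le|c|N\delta+2N(N-1)\delta\, .
$$
In addition, $|\langle Q\one,\one\rangle|\le N\max\{a,b'\}+N\delta$. After division by $N(N-1)$, and since $N\ge5$, we obtain
$$
  1-\frac1{\sqrt2}\le\Bigl(2+\frac1{\sqrt2}+\frac1{N-1}\Bigr)\delta\le3\delta\, .
$$
Thus $\delta\ge1/11$.
\end{proof}

\subsection{Consecutive sizes without tight Grassmannian frames}

Our last result allows the removal of more than one vector.

\begin{thm}\label{thm:nottight}
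Let $(M,K)$ be admissible, let $a=1/w(M,K)$ and $r=M/K-1$, and let $t$ be an integer with $1\le t\le\frac18\min\{a,r\}$. Then every tight family of $N=M-t$ unit vectors in $\R^K$ has coherence greater than $1/a$.
\end{thm}

\begin{proof}
Suppose that $\F$ is tight with $\mu(\F)\le1/a$, and use the setting of Section~\ref{sec:setting}. We have $a\ge8$ and $r\ge8$, and $Z$ is an integer matrix. By tightness, $H=\frac tKI$ and $C=\frac{at}{K}(B+aI)$. From \eqref{eq:traces} and $a^2>K$, we obtain
$$
  \epsilon=t-\frac t{a^2}+t^2\Bigl(\frac1{a^2}-\frac1K\Bigr)\le t\, .
$$
Hence $L=\sum_j\delta_j$ is at most $a^2t$. The sum $\sum_{l\ne j}(1-B_{j,l}^2)$ does not depend on $j$, and $N=ra^2+1-t\ge\frac{71}{72}ra^2$. Together with \eqref{eq:ab}, this gives
$$
  \delta_j\le\frac{a^2t}{N}\le\frac9{71}\qquad\text{and}\qquad|C_{j,l}|\le\frac{at}K\le\frac{a^2}{8K}\le\frac9{64}\quad\text{for } j\ne l\, .
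$$
By \eqref{eq:ZC}, each off-diagonal entry $Z_{j,l}$ is an integer whose distance from $(b-a)D_{j,l}$ is at most $\frac9{64}+\frac{18}{71}<\frac12$. It follows that $|Z_{j,l}|\le2(b-a)|D_{j,l}|$, and therefore
\begin{equation}\label{eq:BZupper}
  \tr(BZ)\le2(b-a)L\, .
\end{equation}

We now evaluate the same trace from $Z=C+(b-a)D-BD-DB-D^2$. Tightness gives $B^2=cB+a^2(\frac NK-1)I$ with $c=a(\frac NK-2)\le b-a$. Since $B$ and $D$ have zero diagonal,
$$
  \tr(BZ)=a^3t\,\frac NK\Bigl(\frac NK-1\Bigr)+(b-a-2c)\tr(BD)-\tr(BD^2)\, .
$$
Here $0\le\tr(BD)\le L$ and $\tr(BD^2)\le\sum_j\delta_j^2\le L$. Comparing with \eqref{eq:BZupper}, we find
$$
  a^3t\,\frac NK\Bigl(\frac NK-1\Bigr)\le\bigl(3(b-a)+1\bigr)L\le\bigl(3(r-1)a+1\bigr)a^2t\, .
$$
Finally, $t\le a^2/8\le K$, so $N/K=r+1-t/K\ge r$. We arrive at $a(r-1)(r-3)\le1$, which contradicts $r\ge8$.
\end{proof}

\begin{cor}
Suppose that there is an equiangular tight frame of $M>2K$ vectors in $\R^K$, and let $t$ be as in Theorem~\ref{thm:nottight}. Then no Grassmannian frame of $M-t$ vectors in $\R^K$ is tight. In particular, for each odd prime power $q$ and each integer $t$ with $1\le t\le q/8$, no Grassmannian frame of $q^3+1-t$ vectors in $\R^{q^2-q+1}$ is tight.
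\end{cor}

\begin{proof}
Any $M-t$ vectors of the equiangular tight frame have coherence $1/a$, which is smaller than the coherence of every tight family of that size. In Example~\ref{ex:taylor}, we have $a=r=q$.
\end{proof}

For all of these sizes, the two notions of optimality considered in \cite{BH15} differ: a Grassmannian equal-norm Parseval frame is never a Grassmannian equal-norm frame.

Two questions remain open. The first is whether Corollary~\ref{cor:main} extends to $2K\le N+1<6K$. The icosahedron suggests that it may, but inequality \eqref{eq:scalar} has solutions $h<1$ when $r<2+\sqrt5$, so a substantially smaller threshold requires another idea. The second is whether a highly redundant equiangular tight frame remains optimal after the removal of $t\ge2$ vectors. In the range of Theorem~\ref{thm:nottight}, a better packing could not be tight. We have not excluded non-tight competitors, because the congruence \eqref{eq:parity} accounts for only one missing vector.

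\end{document}
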